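\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem*{thmp}{Main theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem*{ex}{Example}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title[Towers of real quadratic fields of $4$-rank three]
{The $2$-class field tower of real quadratic fields of $4$-rank three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be a real quadratic field, $C_{k,2}$ its $2$-class group and
$C^+_{k,2}$ its narrow $2$-class group. By theorems of Maire and
Lemmermeyer, the Hilbert $2$-class field tower of $k$ is infinite when one
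of these groups contains a subgroup of type $(4,4,4,4)$. Lemmermeyer raised
the question whether this is best possible. We show that it is: there are
infinitely many $k$ with $C_{k,2}\simeq C^+_{k,2}$ of type $(4,4,4)$ and a
finite tower. We also prove that the tower is infinite whenever $C_{k,2}$
contains a subgroup of type $(8,8,8)$.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a quadratic field, and let $C_{k,2}$ and $C^+_{k,2}$ be its
$2$-class groups in the wide and in the narrow sense. Taking Hilbert
$2$-class fields in the wide sense repeatedly, one obtains the $2$-class
field tower
$$k\subseteq k_2^{(1)}\subseteq k_2^{(2)}\subseteq\cdots .$$
The theorem of Golod and Shafarevich shows that this tower is infinite when
the rank of $C_{k,2}$ is at least $5$ for $k$ imaginary, or at least $6$ for
$k$ real. Fewer cyclic factors are enough if their orders are divisible
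by $4$. For $k$ imaginary, Koch (\cite{Ko69}) and Hajir (\cite{Ha96}) proved
that the tower is infinite as soon as $C_{k,2}$ contains a subgroup of type
$(4,4,4)$. For $k$ real, Maire (\cite{Ma98}) obtained the same conclusion
from a subgroup of type $(4,4,4,4)$, and Lemmermeyer
(\cite[Theorem 3]{Le13}) showed that such a subgroup of $C^+_{k,2}$
suffices.

Lemmermeyer (\cite[end of \S3]{Le13}) raised the question whether these
results are best possible, and pointed out that no real quadratic field with
$C^+_{k,2}$ of type $(4,4,4)$ was known to have a finite tower. Gerth
(\cite{Ge06}) gave density results for infinite towers among real quadratic
fields of $4$-rank $3$ and $2$-rank $4$ or $5$, and finite towers are known
for real quadratic fields with $C_{k,2}$ of type $(4,4)$ (see \cite{Le13}
and \cite{My19}). To our knowledge the question has remained open in the
real case.

In this paper we answer it. We show further that three cyclic factors do
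force an infinite tower once their orders are divisible by $8$.

\begin{thmp}
Let $p_1,p_2,p_3,p_4$ be distinct primes congruent to $1$ modulo $4$ such
that
\begin{enumerate}
\item[(a)] $(\frac{p_i}{p_j})=1$ for all $i\neq j$;
\item[(b)] for $i\ne j$, we have $(\frac{p_i}{p_j})_4=-1$ exactly when
$i=1$, or $j=3$, or $(i,j)=(3,1)$;
\item[(c)] $[p_1,p_2,p_3]=[p_1,p_2,p_4]=1$ and
$[p_1,p_3,p_4]=[p_2,p_3,p_4]=-1$.
\end{enumerate}
Put $\mathbf{k}=\QQ(\sqrt{p_1p_2p_3p_4})$. Then
\begin{enumerate}
\item[(1)] The groups $C_{\mathbf{k},2}$ and $C^+_{\mathbf{k},2}$ are both
of type $(4,4,4)$.
\item[(2)] The $2$-class field tower of $\mathbf{k}$ is finite, of length at
most $4$.
\item[(3)] There are infinitely many such fields $\mathbf{k}$.
\end{enumerate}
In the opposite direction,
\begin{enumerate}
\item[(4)] Every real quadratic field whose class group contains a subgroup
of type $(8,8,8)$ has an infinite $2$-class field tower.
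\end{enumerate}
\end{thmp}

The field $\QQ(\sqrt{5\cdot 29\cdot 4409\cdot 10369})$ is one of the
fields $\mathbf{k}$.

The following notation is used throughout. If $p\equiv 1\bmod 4$ is prime
and $(\frac ap)=1$, then $(\frac ap)_4=\pm1$ is congruent to $a^{(p-1)/4}$
modulo $p$. The R\'edei symbol $[p,q,r]$ is recalled in Section 2. For a
real quadratic field $k$, we write $L$ for the union of the $k_2^{(n)}$ and
$L^+$ for the maximal $2$-extension of $k$ unramified at all finite primes.
We put
$$G=\Gal(L/k),\qquad \Gamma=\Gal(L/\QQ),\qquad \Gamma^+=\Gal(L^+/\QQ).$$
Subgroups of pro-$2$ groups are closed, and homomorphisms are continuous.
We set $[x,y]=xyx^{-1}y^{-1}$, and $\gamma_n$ denotes the $n$-th term of the
lower central series.

\section{Preliminary results}

We collect here the known results that will be needed. The first two concern
R\'edei's dihedral fields.

\begin{prop}[R\'edei, Reichardt; see \cite{Re39}, \cite{St}]\label{redei}
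Let $p_1,\dots,p_m\equiv1\bmod 4$ be distinct primes that are quadratic
residues of one another.
\begin{enumerate}
\item[(i)] The narrow class group of $\QQ(\sqrt{p_1\cdots p_m})$ has
$2$-rank and $4$-rank equal to $m-1$.
\item[(ii)] For $i\neq j$, the field $\QQ(\sqrt{p_ip_j})$ has a unique cyclic
quartic extension $M_{ij}$ unramified at the finite primes. It is dihedral
of degree $8$ over $\QQ$ and contains $\QQ(\sqrt{p_i},\sqrt{p_j})$.
\item[(iii)] For distinct $i,j,l$, put $[p_i,p_j,p_l]=1$ if $p_l$ splits
completely in $M_{ij}$, and $[p_i,p_j,p_l]=-1$ otherwise. This symbol is
symmetric in its three arguments.
\end{enumerate}
\end{prop}

\begin{prop}[{Scholz \cite{Sc34}; see \cite[Theorem 2 and its proof]{Le13}}]
\label{scholz}
With the same notation, $M_{ij}$ is totally real if and only if
$(\frac{p_i}{p_j})_4=(\frac{p_j}{p_i})_4$. The prime $p_i$ has residue
degree $1$ in $M_{ij}$ if and only if $(\frac{p_j}{p_i})_4=1$.
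\end{prop}

We turn to group theory. Let $F$ be the free pro-$2$ group on
$w_1,\dots,w_d$. The Magnus expansion $w_j\mapsto 1+W_j$ embeds $F$ in
$\ZZ_2\langle\langle W_1,\dots,W_d\rangle\rangle$. For $r\in F$, let
$\ell_i(r)$ be the coefficient of $W_i$ and $\kappa_{ij}(r)$ that of
$W_iW_j$. Then
\begin{equation}\label{shuffle}
\kappa_{ij}+\kappa_{ji}=\ell_i\ell_j\quad(i\ne j),\qquad
\kappa_{ii}=\ell_i(\ell_i-1)/2 .
\end{equation}
Suppose that each $W_j$ is given a positive integral weight $\omega_j$. The
\emph{weight} of $r\in F$ is then the least weight of a monomial with odd
coefficient in $r-1$.

\begin{prop}[Golod, Shafarevich, Vinberg, Koch; see \cite{Ko69},
\cite{Er12}]\label{gs}
Let $R$ be the normal subgroup of $F$ generated by elements of weights at
least $\nu_1,\dots,\nu_s\geq 1$. If $F/R$ is finite, then
$$1-\sum_{j}t^{\omega_j}+\sum_i t^{\nu_i}>0\qquad(0<t<1).$$
\end{prop}

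\begin{prop}[{see \cite[\S3.9]{NSW}}]\label{cup}
Let $H=F/R$. Transgression gives an isomorphism
$$\Hom_H(R^{\rm ab},\ZZ/8\ZZ)\big/\{\lambda|_R:\lambda\in
\Hom(F,\ZZ/8\ZZ)\}\simeq H^2(H,\ZZ/8\ZZ),$$
compatible with the automorphisms of $F$ that preserve $R$. If $\ell_i$ and
$\ell_j$ vanish modulo $8$ on $R$, the cup product of the corresponding
characters of $H$ is represented, up to sign, by $\kappa_{ij}|_R$.
\end{prop}

The last result we quote concerns Hopf algebras.

\begin{prop}[\cite{LS69}]\label{hopf}
Let $B$ be a finite-dimensional Hopf algebra over a field, with augmentation
ideal $B_+$. Then $\{b\in B: bB_+=0\}$ has dimension $1$.
\end{prop}

\section{Generators and relations of $\Gamma=\Gal(L/\QQ)$}

Let $k$ be a real quadratic field whose discriminant is the product of the
prime discriminants $d_1,\dots,d_m$, and let $p_i$ be the prime dividing
$d_i$. Fix a prime of $L^+$ above each $p_i$. Its inertia group is generated
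by an involution $x_i$. The $x_i$ generate $\Gamma^+$, since $\QQ$ has no
non-trivial extension unramified at all finite primes. They form a minimal
generating set, since $L^+$ contains
$\QQ(\sqrt{d_1},\dots,\sqrt{d_m})$.

Let $\cF$ be the free pro-$2$ product of $m$ groups of order $2$, with
generators again called $x_i$, and let $N$ be the kernel of
$\cF\to\Gamma^+$. It lies in the Frattini subgroup of $\cF$. Let
$y_i\in\cF$ lift a Frobenius element at the chosen prime above $p_i$, and
let $c\in\cF$ lift a complex conjugation. The decomposition groups are
abelian, so
$$\rho_i=[x_i,y_i]\in N .$$

The next lemma is a form of Koch's presentation theorem
(\cite[Chapter 11]{Ko02}). We give the proof because the congruence for
$c^2$ will be essential.

\begin{lem}\label{koch}
The group $N$ is generated by $\rho_1,\dots,\rho_m$ as a normal subgroup of
$\cF$, and
$$c^2\equiv\prod_{d_i\neq-4}\rho_i\mod N^2[N,\cF].$$
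The kernel of $\cF\to\Gamma$ is the normal subgroup generated by $N$
and $c$.
\end{lem}

\begin{proof}
Let $\varphi:N\to\ZZ/2\ZZ$ be a non-zero $\cF$-invariant homomorphism. Then
$E=\cF/\ker\varphi$ is a central extension of $\Gamma^+$ by $\ZZ/2\ZZ$. Let
$\xi\in\operatorname{Br}(\QQ)[2]$ be the obstruction to lifting
$\Gal(\overline\QQ/\QQ)\to\Gamma^+$ to $E$. We view its local invariants in
$\ZZ/2\ZZ$. They are $0$ at the unramified primes and $\varphi(c^2)$ at
infinity.

At $p=p_i$ the local homomorphism factors through
$$\Gal(\QQ_p^{\rm ur}(\sqrt{d_i})/\QQ_p)\simeq\ZZ/2\ZZ\times\widehat\ZZ .$$
The second cohomology of this group modulo $2$ has the basis $\chi^2$,
$\chi\psi$, where $\chi$ is the character of $\sqrt{d_i}$ and $\psi$ is the
unramified quadratic character. As $x_i$ is an involution in $E$, the
pull-back of $E$ has class $\varphi(\rho_i)\chi\psi$. The class $\chi\psi$
is non-zero in $\operatorname{Br}(\QQ_p)$ exactly when $d_i$ has odd
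valuation, that is, when $d_i\neq-4$. The invariants of $\xi$ add up to
zero, so
$$\varphi(c^2)=\sum_{d_i\ne-4}\varphi(\rho_i).$$
This proves the congruence.

Suppose that $\varphi(\rho_i)=0$ for all $i$. Then $\xi=0$, so there is a
global lift to $E$. At each prime $p$ there is also a local lift which is
trivial on the inertia group over $k$. The two lifts differ by a local
quadratic character, unramified for almost all $p$. Some quadratic character
of $\QQ$ agrees with all these characters on inertia. After twisting by it,
the global lift factors through $\Gamma^+$. Hence $E\to\Gamma^+$ splits,
which is impossible because its kernel lies in the Frattini subgroup of $E$.
So the $\rho_i$ generate $N$ as a normal subgroup.

The last assertion holds because $L$ is the maximal totally real subfield
of $L^+$.
\end{proof}

\section{The $2$-class group of $\mathbf{k}=\QQ(\sqrt{p_1p_2p_3p_4})$}

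In this section and the next, the primes $p_i$ satisfy (a), (b), (c), and
$k=\mathbf{k}$. We regard $x_i$, $y_i$, $c$ as elements of $\Gamma^+$. The
fixed field of $\gamma_2(\Gamma^+)$ is
$\QQ(\sqrt{p_1},\dots,\sqrt{p_4})$, so $c\in\gamma_2(\Gamma^+)$. By (a),
after replacing $y_i$ by $x_iy_i$ if necessary, we also have
$y_i\in\gamma_2(\Gamma^+)$.

The $\FF_2$-space $\gamma_2(\Gamma^+)/\gamma_3(\Gamma^+)$ is spanned by the
classes $e_{ij}=e_{ji}$ of the commutators $[x_i,x_j]$. That R\'edei symbols
occur as coefficients of Frobenius elements in such a space is due to
Morishita (\cite{Mo02}; see also \cite{Ga13}).

\begin{lem}\label{frob}
In $\gamma_2(\Gamma^+)/\gamma_3(\Gamma^+)$ we have
\begin{align*}
y_1&=e_{13}+e_{34}, & y_3&=e_{13}+e_{23}+e_{34}+e_{14}+e_{24},\\
y_2&=e_{12}+e_{34}, & y_4&=e_{14}+e_{13}+e_{23},
\end{align*}
and $c=e_{12}+e_{23}+e_{34}+e_{14}$.
\end{lem}

\begin{proof}
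The only finite primes that ramify in $M_{jl}/\QQ$ are $p_j$ and $p_l$, and
they are tamely ramified with index $2$. Hence $M_{jl}\subseteq L^+$. In the
dihedral group $\Gal(M_{jl}/\QQ)$ the $x_i$ with $i\neq j,l$ are trivial,
and $[x_j,x_l]$ is the central involution. So the coefficient of $e_{jl}$ in
an element of $\gamma_2(\Gamma^+)$ is $1$ exactly when this element acts
non-trivially on $M_{jl}$.

By Propositions \ref{redei} and \ref{scholz}, the term $e_{ij}$ occurs in
$y_i$ exactly when $(\frac{p_j}{p_i})_4=-1$. For $j,l\ne i$, the term
$e_{jl}$ occurs in $y_i$ exactly when $[p_i,p_j,p_l]=-1$. Finally $e_{ij}$
occurs in $c$ exactly when
$(\frac{p_i}{p_j})_4\neq(\frac{p_j}{p_i})_4$. It remains to insert (b)
and (c).
\end{proof}

\begin{thm}\label{classgroup}
Let $\mathbf{k}=\QQ(\sqrt{p_1p_2p_3p_4})$, where the $p_i$ satisfy
{\rm (a), (b), (c)}. Then $C^+_{\mathbf{k},2}$ and $C_{\mathbf{k},2}$ are of
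type $(4,4,4)$.
\end{thm}

\begin{proof}
Write $C=C^+_{\mathbf{k},2}$ additively. The Galois group over $\QQ$ of the
narrow Hilbert $2$-class field is a quotient $C\rtimes\langle x_4\rangle$ of
$\Gamma^+$, in which $x_4$ acts on $C$ by $-1$. Its subgroup $\gamma_3$
is $4C$. The images $a_i$ of the $x_ix_4$ generate $C$, with $a_4=0$, and
$[x_i,x_j]$ has image $2(a_i-a_j)$.

Lemma \ref{frob} gives, modulo $4C$,
$$y_1\equiv 2a_1,\qquad y_4\equiv2a_2,\qquad y_3\equiv 2a_3,\qquad
c\equiv0 .$$
Each $y_i$ commutes with $x_i$, so $2y_i=0$ in $C$. Therefore $4C=8C$, and
so $4C=0$. By Proposition \ref{redei}(i), $C$ is of type $(4,4,4)$. Moreover
$c=0$ in $C$, so $C_{\mathbf{k},2}=C$.
\end{proof}

\section{The lower central series of $\Gamma$}

We keep the hypotheses of Section 4. Put
$\cL_n=\gamma_n(\Gamma)/\gamma_{n+1}(\Gamma)$. Commutators make
$\bigoplus_{n\ge1}\cL_n$ a graded Lie ring generated by the classes of the
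$x_i$. These have order $2$, so it is a Lie algebra over $\FF_2$. Let $X_i$
be the bracket with the class of $x_i$. Following Lazard's method, as used
for Galois groups by Labute and Min\'a\v c (\cite{LM11}), we also keep track
of squares.

\begin{lem}\label{pi}
For $n\geq2$, squaring induces a linear map $\pi:\cL_n\to\cL_{n+1}$, and
$\pi$ commutes with the $X_i$. Moreover $X_i^2=\pi X_i$ on $\cL_n$ for all
$n\geq1$. In particular $X_ie_{ij}=\pi e_{ij}$.
\end{lem}

\begin{proof}
Let $z,z'\in\gamma_n$ with $n\ge2$. Then $z^2\in\gamma_{n+1}$, and
$(zz')^2\equiv z^2z'^2$ modulo $\gamma_{2n}\subseteq\gamma_{n+2}$. Thus
$\pi$ is well defined and linear. Also $[x_i,z^2]\equiv[x_i,z]^2$ modulo
$\gamma_{2n+1}\subseteq\gamma_{n+3}$, so $X_i\pi=\pi X_i$. Finally, for every
$z\in\Gamma$ the involution $x_i$ inverts $[x_i,z]$, whence
$[x_i,[x_i,z]]=[x_i,z]^{-2}$.
\end{proof}

In $\cL_2$ put
$$a=e_{12},\quad b=e_{34},\quad u=e_{23},\quad v=e_{14},\quad
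f=e_{13},\quad g=e_{24},$$
and put $h=X_3g\in\cL_3$. Since $c=1$ in $\Gamma$, Lemma \ref{frob} gives
\begin{equation}\label{crel}
v=a+b+u .
\end{equation}

\begin{lem}\label{table}
The operators $X_i$ act as follows.
$$\renewcommand{\arraystretch}{1.25}
\begin{array}{c|cccc}
 & X_1&X_2&X_3&X_4\\ \hline
a&\pi a&\pi a&h+\pi f&h+\pi u\\
b&\pi f&\pi a&\pi b&\pi b\\
u&\pi(b+u+f)&\pi u&\pi u&h+\pi a\\
f&\pi f&h+\pi(b+u)&\pi f&h+\pi(b+u)\\
g&h&\pi g&h&\pi g\\
h&\pi h&\pi h+\pi^2(a+b)&\pi h&\pi^2(a+u)
\end{array}$$
Consequently $a,b,u,f,g,h$ generate $\bigoplus_{n\geq2}\cL_n$ as an
$\FF_2[\pi]$-module.
\end{lem}

\begin{proof}
The entries of the form $X_ie_{ij}$ are given by Lemma \ref{pi}. By
Lemma \ref{frob}, the relations $[x_i,y_i]=1$ read, in $\cL_3$,
$$X_1b=\pi f,\quad X_2b=\pi a,\quad X_3v=h+\pi(b+u+f),\quad
X_4f=X_4u+\pi v .$$
Applying $X_1$, $X_2$ and $X_3$ to \eqref{crel}, we find
$$X_1u=\pi(a+f+v)=\pi(b+u+f),\qquad X_2v=\pi u,\qquad X_3a=h+\pi f .$$
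The Jacobi identity for $x_2,x_3,x_4$ gives $X_4u=X_2b+X_3g=h+\pi a$. Hence
$$X_4f=h+\pi(b+u),\qquad X_4a=\pi v+\pi b+X_4u=h+\pi u .$$
The Jacobi identities for $x_1,x_2,x_3$ and for $x_1,x_2,x_4$ now give
$$X_2f=X_1u+X_3a=h+\pi(b+u),\qquad X_1g=X_2v+X_4a=h .$$

For the last row we use $X_i^2=\pi X_i$. From $h=X_1g=X_3g$ we get
$X_1h=X_3h=\pi h$. From $h=X_2f+\pi(b+u)$ and $h=X_4a+\pi u$ we get
\begin{align*}
X_2h&=\pi h+\pi^2(b+u)+\pi^2(a+u)=\pi h+\pi^2(a+b),\\
X_4h&=\pi(h+\pi u)+\pi(h+\pi a)=\pi^2(a+u).
\end{align*}
The submodule generated by the six elements contains $\cL_2$ and is stable
under the $X_i$. Since $\cL_{n+1}=\sum_iX_i\cL_n$, it contains every $\cL_n$
with $n\ge 2$.
\end{proof}

\begin{thm}\label{cyclic}
Let $\mathbf{k}=\QQ(\sqrt{p_1p_2p_3p_4})$, where the $p_i$ satisfy
{\rm (a), (b), (c)}. Then $\gamma_7(\Gamma)$ is an open procyclic subgroup
of $\Gamma$.
\end{thm}

\begin{proof}
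We compute the bracket of $a$ and $b$ in two ways with Lemma \ref{table}:
\begin{align*}
[a,b]&=X_1X_2b+X_2X_1b=\pi^2a+\pi h+\pi^2(b+u),\\
[b,a]&=X_3X_4a+X_4X_3a=X_3(h+\pi u)+X_4(h+\pi f)=\pi^2(a+b+u).
\end{align*}
Hence $\pi h=0$. Applying $X_2$ and $X_4$ to this equality gives
$$\pi^3(a+b)=0,\qquad \pi^3(a+u)=0 .$$
Applying $X_1$ to the first of these gives $\pi^4(a+f)=0$, and applying
$X_2$ to the result gives $\pi^5(a+b+u)=0$. It follows that $\pi^5$
annihilates $a$, $b$, $u$ and $f$.

So for $n\geq7$ the space $\cL_n$ is spanned by $\pi^{n-2}g$, which is the
class of $[x_2,x_4]^{2^{n-2}}$. By successive approximation,
$\gamma_7(\Gamma)$ is topologically generated by $[x_2,x_4]^{32}$. It is
open because $\cL_1,\dots,\cL_6$ are finite.
\end{proof}

\section{The relation module of $G=\Gal(L/k)$}

We return to an arbitrary real quadratic field $k$, with the notation of
Section 3. For odd $p$, Koch and Venkov (\cite{KV75}) and Schoof
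(\cite{Sc86}) restricted the relations of the $p$-class tower group by means
of the action of $\Gal(k/\QQ)$. We use the same action for $p=2$, together
with the congruence of Lemma \ref{koch}.

\begin{thm}\label{identity}
Let $k$ be a real quadratic field such that $G$ is finite and non-trivial.
Write $G=F/R$, where $F$ is the free pro-$2$ group on a minimal generating
set $w_1,\dots,w_d$ of $G$. Then $R$ is generated as a normal subgroup by
$d+2$ elements $r_0,r_1,\dots,r_d,r_*$ with the following properties.
\begin{enumerate}
\item[(i)] In the $\ZZ_2[G]$-module $R^{\rm ab}$, written additively,
\begin{equation}\label{id}
2r_0=\sum_{j=1}^d(w_j-1)r_j .
\end{equation}
\item[(ii)] For $\chi,\psi\in\Hom(G,\ZZ/8\ZZ)$, the class $2\,\chi\cup\psi$
is represented by a $G$-invariant homomorphism $R^{\rm ab}\to4\ZZ/8\ZZ$ that
vanishes on $r_1,\dots,r_d$.
\end{enumerate}
\end{thm}

\begin{proof}
Number the $d_i$ so that $d_m\neq-4$, and put $\sigma=x_m$ and
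$z_i=\sigma x_i$. The subgroup $F_0$ of $\cF$ fixing $k$ is free on
$z_1,\dots,z_{m-1}$, and $\sigma z_i\sigma=z_i^{-1}$. Let $R_0$ be the
kernel of $\cF\to\Gamma$, so that $G=F_0/R_0$. Put $\Lambda=\ZZ_2[G]$, with
augmentation ideal $I$ and maximal ideal $\mathfrak m=(2,I)$.

Modulo the Frattini subgroup of $F_0$, which is $\gamma_2(\cF)$, we have
\begin{equation}\label{clinear}
c\equiv\prod_{d_i<0}z_i .
\end{equation}
If all $d_i$ are positive, then $d=m-1$ and we may take $F=F_0$. Otherwise
$d=m-2$ and $c$ belongs to a basis of $F_0$; we may then take for $F$ the
quotient of $F_0$ by the normal subgroup generated by $c$. In both cases the
given $w_j$ lift to a basis of $F$.

\smallskip
(i) The group $\Gamma$ acts on $R_0^{\rm ab}$. As $x_i$ inverts $\rho_i$, we
have
\begin{equation}\label{sigmarho}
\sigma\rho_i=-z_i\rho_i .
\end{equation}
By Lemma \ref{koch}, the $\Lambda$-module $R_0^{\rm ab}$ is therefore
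generated by the $\rho_i$, $c$ and $\sigma c$, and the image of $N^2[N,\cF]$
lies in $\sum_i\mathfrak m\rho_i$. The same lemma gives
$2c=\sum_i\theta_i\rho_i$, where $\theta_i\in\Lambda$ is a unit whenever
$d_i\neq-4$. We multiply by $\theta_m^{-1}$, put $c'=\theta_m^{-1}c$ and
rename the coefficients:
$$2c'=\rho_m+\sum_{i<m}\theta_i\rho_i .$$
Put $r_0=c'+\sigma c'$. Then $\rho_1,\dots,\rho_{m-1},c',r_0$ generate
$R_0^{\rm ab}$. By \eqref{sigmarho}, and since $z_m=1$,
$$2r_0=\sum_{i<m}\eta_i\rho_i,\qquad
\eta_i=\theta_i-(\sigma\theta_i\sigma)z_i\in I .$$

Now $\sigma$ acts trivially on $I/I\mathfrak m\simeq G/G^2$. So $\eta_i$ and
$z_i-1$ have the same image in this space whenever $d_i\neq-4$. The $z_i$
with $d_i\ne-4$ generate $G$, by \eqref{clinear}. Thus the $\eta_i$ span
$I/I\mathfrak m$. Write $\eta_i=\sum_j(w_j-1)a_{ji}$ with
$a_{ji}\in\Lambda$. The $d\times(m-1)$ matrix $(a_{ji})$ has rank $d$ modulo
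$\mathfrak m$. With
$$r_j=\sum_{i<m}a_{ji}\rho_i\qquad(1\le j\le d)$$
we obtain \eqref{id}.

If $d=m-1$, the matrix is invertible, and we put $r_*=c'$. If $d=m-2$, we add
one row to make it invertible, and let $r_*$ be the corresponding
combination of the $\rho_i$; in this case $c'$ vanishes in $R^{\rm ab}$. In
both cases $r_0,\dots,r_d,r_*$ generate $R^{\rm ab}$. Any lifts of them
generate $R$ as a normal subgroup.

\smallskip
(ii) We apply Proposition \ref{cup} to $G=F_0/R_0$. Let $\varphi$ represent
$\chi\cup\psi$. Since $\sigma$ acts by $-1$ on $\chi$ and on $\psi$, it
fixes $\chi\cup\psi$. So $\delta=\varphi+\varphi\circ\sigma$ represents
$2\,\chi\cup\psi$. By \eqref{sigmarho}, $\delta$ vanishes on all $\rho_i$.
Also $\delta(c')=\delta(\sigma c')=\varphi(r_0)$, and $2\varphi(r_0)=0$
because $\eta_i\in I$. Hence $\delta$ takes its values in $4\ZZ/8\ZZ$. This
proves (ii) when $F=F_0$.

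If some $d_i$ is negative, consider the character $F_0\to4\ZZ/8\ZZ$ given by
the action on $\sqrt{d_i}$. It vanishes on $\rho_1,\dots,\rho_m$, and is
non-zero on $c'$ and on $\sigma c'$. So $\delta$ is either zero or the
restriction of this character. Hence $2\,\chi\cup\psi=0$, and (ii) holds
with the zero homomorphism.
\end{proof}

\section{A Golod--Shafarevich inequality with one identity}

An identity such as \eqref{id} allows one more term to be subtracted in
Proposition \ref{gs}. The proof follows the usual filtration argument, with
Proposition \ref{hopf} as the additional ingredient.

\begin{thm}\label{gs2}
Let $H=F/R$ be a finite $2$-group, where $F$ is the free pro-$2$ group on
$w_1,\dots,w_d$, with weights $\omega_1,\dots,\omega_d$. Let $\nu$ be an
integer greater than all $\omega_j$. Suppose that $R$ is generated as a
normal subgroup by elements $r_j$ of weight at least $\nu-\omega_j$
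$(1\leq j\leq d)$, together with further elements of weights at least
$\nu_1,\dots,\nu_s\ge1$. Suppose also that
$$\sum_{j=1}^d(w_j-1)r_j=0\quad\text{in }R^{\rm ab}/2R^{\rm ab}.$$
Then, for $0<t<1$,
$$P(t)=1-\sum_jt^{\omega_j}+\sum_jt^{\nu-\omega_j}+\sum_it^{\nu_i}-t^\nu>0 .$$
\end{thm}

\begin{proof}
Let $A=\FF_2[H]$. Let $A_n$ be the span in $A$ of the monomials in the $W_j$
of weight at least $n$, so that $A_n=A$ for $n\le0$, and put
$c_n=\dim A/A_n$. The Fox derivatives of the relations give the standard
exact sequence of left modules
$$A^{d+s}\longrightarrow A^d\longrightarrow A\longrightarrow\FF_2
\longrightarrow0,$$
in which the second map is $(a_j)\mapsto\sum a_jW_j$. For $n\geq1$ we have
$A_n=\sum_jA_{n-\omega_j}W_j$. So the induced sequence
$$\bigoplus_jA/A_{n-\nu+\omega_j}\oplus\bigoplus_iA/A_{n-\nu_i}
\longrightarrow\bigoplus_jA/A_{n-\omega_j}\longrightarrow A/A_n
\longrightarrow\FF_2\longrightarrow0$$
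is exact as well. By the identity, its first map vanishes on the image of
$$\iota_n:A/A_{n-\nu}\longrightarrow\bigoplus_jA/A_{n-\nu+\omega_j},\qquad
a\longmapsto(aW_j)_j .$$

We claim that $\dim\ker\iota_n\le1$. The coproduct of $A$ sends $W_j$ to
$W_j\otimes1+1\otimes W_j+W_j\otimes W_j$, so it respects the filtration.
Hence $B=\bigoplus_{l\ge0} A_l/A_{l+1}$ is a finite-dimensional connected
graded Hopf algebra, generated by the classes of the $W_j$ in degrees
$\omega_j$. Let $A_D$ be the last non-zero term of the filtration. By
Proposition \ref{hopf}, $A_D$ has dimension $1$ and equals
$\{b\in B:bB_+=0\}$. Let $a\in A_l\setminus A_{l+1}$, with $l<n-\nu$,
represent an element of $\ker\iota_n$. Then $aW_j\in A_{l+\omega_j+1}$ for
all $j$, so the class of $a$ in $B$ is annihilated by $B_+$. Therefore
$a\in A_D$, and the claim follows.

Counting dimensions, we obtain for all $n\ge1$
$$c_n-\sum_jc_{n-\omega_j}+\sum_jc_{n-\nu+\omega_j}+\sum_ic_{n-\nu_i}
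-c_{n-\nu}\ \geq\ 1-\dim\ker\iota_n\ \geq\ 0 .$$
For $n=1$ the left-hand side equals $1$. The $c_n$ are bounded, so we may
multiply by $t^n$ and sum. This gives $P(t)\sum_nc_nt^n>0$.
\end{proof}

\section{Proof of the main theorem}

One more lemma is needed, to produce the primes.

\begin{lem}\label{cheb}
There are infinitely many quadruples of primes $p_i\equiv1\bmod4$ that
satisfy {\rm (a), (b)} and {\rm (c)}.
\end{lem}

\begin{proof}
We choose the primes one at a time. Suppose that $p_1,\dots,p_{n-1}$ satisfy
the conditions that involve only them. Let $p$ split completely in
$E=\QQ(\sqrt{-1},\sqrt{p_1},\dots,\sqrt{p_{n-1}})$. The symbols
$$\Bigl(\frac p{p_j}\Bigr)_4,\qquad\Bigl(\frac{p_j}p\Bigr)_4,\qquad
[p_j,p_l,p]\quad(j<l)$$
describe the splitting of the primes above $p$ in certain quadratic
extensions of $E$. These are obtained by adjoining, respectively, the
quartic subfield of $\QQ(\zeta_{p_j})$, the number $\sqrt[4]{p_j}$, and the
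field $M_{jl}$. They are Galois over $\QQ$.

Let $\chi_0$ and $\chi_j$ be the characters of $\sqrt{-1}$ and $\sqrt{p_j}$.
The classes of these extensions in $H^2(\Gal(E/\QQ),\FF_2)$ are
$$\chi_j^2,\qquad\chi_j(\chi_j+\chi_0),\qquad\chi_j\chi_l ,$$
which are linearly independent. So the quadratic extensions are independent
over $E$. By Chebotarev's theorem, all the symbols take any prescribed
values for infinitely many $p$, and we take such a $p$ as $p_n$.
\end{proof}

\begin{proof}[Proof of the main theorem]
Assertion (1) is Theorem \ref{classgroup}, and (3) is Lemma \ref{cheb}.

We prove (2). By Theorem \ref{cyclic}, the fixed field of
$\gamma_7(\Gamma)$ is a number field containing $\mathbf{k}$, and $L$ is an
unramified abelian extension of it. Class numbers are finite, so $L$ is a
number field. The third derived subgroup of $G$ lies in $\gamma_8(\Gamma)$,
which is cyclic. So the tower has length at most $4$.

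We prove (4). Let $k$ be a real quadratic field whose class group contains a
subgroup of type $(8,8,8)$, and suppose that $G$ is finite. There is a
surjection $G\to(\ZZ/8\ZZ)^3$. Choose a minimal generating set
$w_1,\dots,w_d$ such that $w_1,w_2,w_3$ map to the standard basis and the
other $w_j$ map to $0$. Take $r_0,\dots,r_d,r_*$ as in Theorem
\ref{identity}. Proposition \ref{gs}, with all $\omega_j=1$ and $t=1/3$,
gives $1-d/3+(d+2)/9>0$. Hence
$$e=d-3\in\{0,1,2\}.$$

\smallskip
\emph{The expansions of the relations.} Give $W_1,W_2,W_3$ weight $1$ and
the other $W_j$ weight $2$. On $R$, the functions $\ell_1,\ell_2,\ell_3$ are
divisible by $8$. For $l>3$ we have $\ell_l=2\zeta_l$ with
$\zeta_l:R\to\ZZ_2$ a homomorphism. By \eqref{shuffle}, the expansion of
$r\in R$, modulo $4$ and modulo terms of weight at least $4$, is
\begin{equation}\label{exp}
1+K(r)+2\sum_{l>3}\zeta_l(r)W_l+S(r),\qquad
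K(r)=\sum_{i<j\le3}\kappa_{ij}(r)[W_i,W_j].
\end{equation}
Here $[U,V]=UV-VU$, and $S(r)$ is homogeneous of weight $3$. The maps $K$ and
$S$ are additive modulo $4$. A bar will denote reduction modulo $2$. Every
$r\in R$ has weight at least $2$, and it has weight at least $3$ exactly
when $\bar K(r)=0$.

By Proposition \ref{cup} and Theorem \ref{identity}(ii), for $i<j\le 3$ we
have on $R$
$$2\kappa_{ij}\equiv\delta_{ij}+\sum_{l>3}n_{ijl}\,\ell_l\mod8,$$
where the $n_{ijl}$ are integers, and $\delta_{ij}$ has values in
$4\ZZ/8\ZZ$ and vanishes on $r_1,\dots,r_d$. Put $\zeta=(\zeta_l)_{l>3}$.
Dividing by $2$, we obtain a linear map $q$ from $\ZZ_2^e$ to the span of
the $[W_i,W_j]$, $i<j\le3$, such that
\begin{equation}\label{q}
\bar K=\bar q\circ\bar\zeta\ \text{ on }R,\qquad
K(r_j)\equiv q(\zeta(r_j))\bmod4\quad(1\le j\le d).
\end{equation}
In particular the dimension $s$ of $\bar K(R)$ is at most $e$.

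\smallskip
\emph{We have $s=e$.} After multiplying the $d+2=e+5$ relations by one
another, we may arrange that all but $s$ of them have weight at least $3$.
Proposition \ref{gs} at $t=1/2$ gives
$$0<1-\frac32-\frac e4+\frac s4+\frac{e+5-s}8=\frac{1-(e-s)}8 .$$
Hence $s=e$. So $\bar q$ is injective, and its image is $\bar K(R)$. We now
return to the original relations $r_0,\dots,r_d,r_*$.

\smallskip
\emph{The relations $r_0,r_1,r_2,r_3$.} Comparing the terms of weights $2$
and $3$ in \eqref{id} by means of \eqref{exp}, we find $\bar K(r_0)=0$ and
\begin{equation}\label{three}
2S(r_0)\equiv\sum_{j=1}^3\Bigl[W_j,\ K(r_j)+2\sum_{l>3}\zeta_l(r_j)W_l\Bigr]
\mod4 .
\end{equation}
Thus $\sum_{j\le3}[W_j,\bar K(r_j)]=0$. The only non-trivial linear relation
over $\FF_2$ among the nine elements $[W_l,[W_i,W_j]]$, with $l\le 3$ and
$i<j\le3$, is the Jacobi identity. Hence $\bar K(r_1)$, $\bar K(r_2)$,
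$\bar K(r_3)$ are either all zero or linearly independent. The second case
is excluded by $s\le2$. As $\bar q$ is injective,
\begin{equation}\label{van}
\bar K(r_j)=0\quad\text{and}\quad\bar\zeta(r_j)=0\qquad(j=1,2,3).
\end{equation}

By \eqref{q}, for $j\le 3$ there is therefore an element $r_j'\in R$ with
$K(r_j)\equiv2K(r_j')$ modulo $4$. Then \eqref{three} gives
$\bar S(r_0)=\sum_{j\le 3}[W_j,\bar K(r_j')]$. It follows that
$$r_0'=r_0\,[w_1,r_1']\,[w_2,r_2']\,[w_3,r_3']$$
has weight at least $4$. Since $r_0'\equiv r_0$ modulo $[F,R]$, we may use
$r_0'$ in place of $r_0$ as a defining relation. There are now two cases.

\smallskip
\emph{First case: $\bar K(r_4),\dots,\bar K(r_d)$ are linearly independent.}
This includes the case $e=0$. These elements span $\bar K(R)$. So, after
multiplying $r_*$ by some of $r_4,\dots,r_d$, we may assume that $r_*$ has
weight at least $3$. Each $r_j$ with $1\le j\le d$ has weight at least
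$4-\omega_j$. By \eqref{id}, Theorem \ref{gs2} applies with $\nu=4$ and the
two further relations $r_*$, $r_0'$. Its polynomial is
$$1-(3t+et^2)+(3t^3+et^2)+(t^3+t^4)-t^4=(1+t)(1-2t)^2 .$$
This vanishes at $t=1/2$, a contradiction.

\smallskip
\emph{Second case: $\bar K(r_4),\dots,\bar K(r_d)$ are linearly dependent.}
We may assume that $\bar K(r_d)=0$. This is only a matter of numbering
unless $d=5$ and $\bar K(r_4)=\bar K(r_5)$. In that case we change
generators and relations according to
$$(w_4-1)r_4+(w_5-1)r_5=(w_4w_5^{-1}-1)\,w_5r_4+(w_5-1)(r_4+r_5).$$
This preserves \eqref{id}, the map $\bar K$ and the kernel of $\bar\zeta$.

Put $J=\{1,2,3,d\}$. Then \eqref{van} holds for all $j\in J$. Let
$T_{jil}=\bar\kappa_{il}(r_j)$ for $1\le i,j,l\le d$. By \eqref{shuffle} we
have $T_{jil}=T_{jli}$. The terms of ordinary degree $3$ in \eqref{id},
taken modulo $2$, give
$$\sum_{j,i,l}T_{jil}\,[W_j,W_iW_l]=0,$$
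that is, $T_{jil}=T_{lji}$. Hence $T$ is symmetric in its three indices.

We claim that $T$ vanishes on $J^3$. If two indices are equal, the value is
some $T_{jii}$ with $j\in J$. This is $\ell_i(r_j)/2$ modulo $2$, which is
zero by \eqref{van}. If the three indices are distinct, two of them are at
most $3$. The value is then a coefficient of $\bar K(r_j)$ with $j\in J$,
which is again zero.

Now change the weights: give $W_j$ weight $1$ for $j\in J$, and weight $2$
otherwise. By the claim, the four relations $r_j$ with $j\in J$ have weight
at least $3$. The other $e+1$ relations have weight at least $2$. The
polynomial of Proposition \ref{gs} is
$$1-4t-(e-1)t^2+(e+1)t^2+4t^3=1-4t+2t^2+4t^3 .$$
This also vanishes at $t=1/2$, a contradiction.

Therefore $G$ is infinite, and (4) is proved.
\end{proof}

\begin{ex}
Take $(p_1,p_2,p_3,p_4)=(29,4409,5,10369)$. Conditions (a) and (b) are
checked by Euler's criterion. For (c) we use
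\begin{gather*}
29=7^2-5\cdot2^2,\qquad 4409=67^2-5\cdot4^2=(205^2-29\cdot29^2)/4,\\
10369=183^2-5\cdot68^2=29\cdot19^2-10^2 .
\end{gather*}
The fields $\QQ(\sqrt5)$ and $\QQ(\sqrt{29})$ have narrow class number $1$.
So $M_{13}$, $M_{23}$ and $M_{12}$ are obtained from their biquadratic
subfields by adjoining square roots of
$$\pm(7+2\sqrt5),\qquad\pm(67+4\sqrt5),\qquad\pm(205+29\sqrt{29})/2,$$
with suitable signs, which do not affect the symbols. We may substitute
$67/4$ for $\sqrt5$ modulo $4409$. Modulo $10369$ we may substitute $183/68$
for $\sqrt5$ and $10/19$ for $\sqrt{29}$. This gives
\begin{align*}
[p_1,p_3,p_2]&=\Bigl(\frac{81\cdot2}{4409}\Bigr)=1,&
[p_1,p_3,p_4]&=\Bigl(\frac{421\cdot34}{10369}\Bigr)=-1,\\
[p_1,p_2,p_4]&=\Bigl(\frac{4185\cdot38}{10369}\Bigr)=1,&
[p_2,p_3,p_4]&=\Bigl(\frac{1322\cdot17}{10369}\Bigr)=-1.
\end{align*}
Thus $\QQ(\sqrt{5\cdot29\cdot4409\cdot10369})$ has wide and narrow $2$-class
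groups of type $(4,4,4)$ and a finite $2$-class field tower.
\end{ex}

\end{document}
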